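\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{recollection}[theorem]{Recollection}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Ad}{\mathbb{A}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fP}{\mathfrak{P}}
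\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\nrd}{nrd}
\DeclareMathOperator{\trd}{trd}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Cls}{Cls}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title{Repeated Hecke Eigenstates and Quantum Lightning for Brandt Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
    We give a polynomial-time quantum algorithm that prepares four copies of a single Hecke eigenvector in the Brandt module of level $N^2$, for $N$ prime. This solves the triple eigenstate problem of Kane, Sharif and Silverberg for these modules, and breaks the associated quantum lightning scheme.

    In prime level $N$, which is the level they propose, we prepare two copies of an eigenvector together with a third copy encoded as a modular form. This falls short of breaking their scheme. Both algorithms are unconditional.
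\end{abstract}

\tableofcontents

\section{Introduction}

Throughout, $N$ is a large prime, $B$ is the quaternion algebra over $\QQ$ ramified at $N$ and $\infty$, and $\cO\subseteq B$ is a maximal order, given by a multiplication table. All implied constants are absolute. Sizes and running times are called \emph{polynomial} if they are polynomial in $\log N$, and we assume that the table has polynomial size. When we prepare a quantum state, we allow an error of $2^{-k}$ at a cost polynomial in $k$, and we suppress this error from the notation.

We divide the paper into two parts, one for level $N^2$ and one for level $N$. Both concern the same question, so let us describe it first.

Suppose that we are given commuting unitary operators on a space $V$ of exponential dimension, with a real orthonormal eigenbasis $\cB$. It is easy to obtain two copies of a random eigenvector, because the maximally entangled state is proportional to $\sum_{\psi\in\cB}\psi\otimes\psi$. Kane, Sharif and Silverberg \cite[Problem~3.1]{KSS}, extending \cite{Kane}, ask whether one can obtain \emph{three} copies. The success probability of an output $\Psi\in V^{\otimes3}$ is
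\[
    \sum_{\psi\in\cB}\left|\left<\psi^{\otimes 3},\Psi\right>\right|^2,
\]
and the problem is considered hard if this is negligible for every polynomial-time algorithm. From this hardness they derive public-key quantum money and quantum lightning (in the sense of \cite{Zhandry}). A note is a state $\psi\otimes\psi$, and its serial number is the list of eigenvalues.

When the operators are black boxes, $\gg(\dim V/\log\dim V)^{1/3}$ queries are necessary \cite[Theorem~4.1]{KSS}. For a concrete system, \cite{KSS} uses Hecke operators on a Brandt module, in the expectation that their arithmetic structure gives little advantage over black boxes. This expectation has remained open. The underlying cloning problem is analyzed in \cite{BDG}, and the eigenvectors themselves are studied in \cite{MDJ}. We know of no earlier algorithm that produces three copies in less than exponential time, for any family of Brandt modules.

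We will show that Hecke operators can be exponentially weaker than black boxes. Subsections~\ref{subsect:intro_square} and~\ref{subsect:intro_prime} describe the two parts, and Subsection~\ref{subsect:intro_open} says what they leave open.

\subsection{Four Copies in Level \texorpdfstring{$N^2$}{N2}} \label{subsect:intro_square}

View the Hecke operator $T_n$ as a vector in $V\otimes V$, namely $T_n=\sum_\psi a_\psi(n)\,\psi\otimes\psi$. Then
\begin{equation} \label{eq:four_fold}
    \sum_n T_n\otimes T_n=\sum_{\psi,\psi'}\Big(\sum_n a_\psi(n)a_{\psi'}(n)\Big)\,\psi\otimes\psi\otimes\psi'\otimes\psi'.
\end{equation}
If $n$ runs over a long enough range, then the terms with $\psi=\psi'$ make up a noticeable part of this vector. This is the mechanism by which theta series compute fourth moments in the work of Steiner \cite{Steiner} and of Khayutin--Nelson--Steiner \cite{KNS} on sup-norms.

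Our point is to treat \eqref{eq:four_fold} as a quantum state. Its coordinates count pairs of vectors of equal norm in two lattices of rank $4$. The relevant norms have size about $N$, so computing a coordinate appears to require solving a quadratic equation with exponentially many candidates.

In level $N^2$, however, there is also a cyclic group of order $N+1$ that commutes with the Hecke operators. Once it is included in the sum, the two vectors must be proportional modulo the prime ideal above $N$. Under this condition, the equality of their norms becomes a \emph{linear} congruence. Each coordinate then counts short vectors in one lattice of rank $8$, and these can be found by lattice reduction.

This leads to the main result of the paper, Theorem~\ref{thm:four}: a polynomial-time algorithm that outputs $\psi^{\otimes4}$ with success probability $\gg(\log N)^{-7}$. We set up the module in Section~\ref{sect:module}, and prove the theorem in Section~\ref{sect:four}.

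\subsection{Three Copies in Level \texorpdfstring{$N$}{N}} \label{subsect:intro_prime}

In level $N$ there is no such cyclic group. Here we use the theta kernel
\[
    \sum_f e_f\otimes e_f\otimes f,
\]
where $f$ runs over the newforms of weight $2$ and level $N$, and $e_f$ is the corresponding vector of the Brandt module. Its Fourier coefficients are again representation numbers. Its \emph{values}, on the other hand, are essentially theta constants of genus $4$, which can be computed in polynomial time. We show that these values are spread evenly enough to serve as amplitudes. The result, Theorem~\ref{thm:three}, is a note of the original scheme together with the modular form having the same eigenvalues.

\subsection{What Remains Open} \label{subsect:intro_open}

The instantiation proposed in \cite{KSS} uses the maximal order, that is, level $N$. \emph{We do not solve the triple eigenstate problem for that module.} It is a summand of the module of Part~\ref{part:square}, but accounts for only about $1/N$ of its dimension. In Part~\ref{part:prime}, we do not know how to convert the third copy $f$ into $e_f$.

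Note also that our algorithms produce a random eigenvector. They let a mint issue duplicates, which is what quantum lightning forbids. They do not copy a note that is handed to them.

\part{Level \texorpdfstring{$N^2$}{N2}} \label{part:square}

\section{The Brandt Module} \label{sect:module}

\subsection{Introduction}

Let $\fP\subseteq\cO$ be the two-sided ideal with $\fP^2=N\cO$. Then $\cO/\fP=\FF_{N^2}$, and $\nrd$ and $\trd$ reduce to the norm $\Nm$ and the trace of $\FF_{N^2}/\FF_N$.

The subring $\ZZ+\fP$ is the order of level $N^2$ studied by Pizer \cite{Pizer}. In this section, we describe its Brandt module explicitly, and check that it has the features that \cite{KSS} requires of an instantiation.

\subsection{Hecke Operators}

Let $\Gamma\subseteq B^\times$ be the group of elements that are units in $\cO_N=\cO\otimes\ZZ_N$. Reduction modulo $\fP$ gives a homomorphism
\[
    \rho\colon\Gamma\to C=\FF_{N^2}^\times/\FF_N^\times
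\]
to a cyclic group of order $N+1$. In this part, an \emph{ideal} means a fractional right $\cO$-ideal $I$ with $I\otimes\ZZ_N=\cO_N$. For two ideals $I,J$, we equip the lattice
\[
    L(I,J)=\{\alpha\in B\mid\alpha J\subseteq I\}
\]
with the integral quadratic form $Q(\alpha)=\nrd(\alpha)\nrd(J)/\nrd(I)$. The bilinear form $Q(\alpha+\beta)-Q(\alpha)-Q(\beta)$ has determinant $N^2$. We write $\cO_I=L(I,I)$.

\begin{definition}
    Let $\cX$ be the set of pairs $(I,c)$, with $I$ an ideal and $c\in C$, modulo the relation $(I,c)\sim(\alpha I,\rho(\alpha)c)$ for $\alpha\in\Gamma$. The \emph{Brandt module of level $N^2$} is $\CC^\cX$, with its standard inner product.
\end{definition}

\begin{remark}
    Sending $(I,c)$ to $\{\alpha\in I\mid(\alpha\bmod\fP)\in\FF_N\cdot c\}$ identifies $\cX$ with the class set of $\ZZ+\fP$.
\end{remark}

The stabilizer of every pair is $\{\pm1\}$. Indeed, an element of $\cO_I^\times$ in the kernel of $\rho$ is congruent to $\pm1$ modulo $\fP$, because it has norm $1$. Its order divides $12$, while $1+\fP\cO_N$ is a pro-$N$ group. Eichler's mass formula $\sum_{[I]}|\cO_I^\times|^{-1}=(N-1)/24$ therefore gives
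\[
    h=|\cX|=(N^2-1)/12.
\]

\begin{construction}
    Fix $\varpi\in B$ with $\varpi^2=-N$. For $n$ prime to $N$ and $e\in C$, define operators on $\CC^\cX$ by
    \begin{align*}
        (T_nf)(I,c) & =\sum_{I'\subseteq I,\ [I:I']=n^2}f(I',c), \\
        (D_ef)(I,c) & =f(I,ce), \\
        (Wf)(I,c) & =f(\varpi^{-1}I\fP,c^{-1}).
    \end{align*}
\end{construction}

The $T_n$ commute with each other, with the $D_e$, and with the involution $W$. For a prime $\ell\neq N$, the rows of $T_\ell$ sum to $\ell+1$, and we have the usual relation
\begin{equation} \label{eq:hecke_relation}
    T_\ell T_n=T_{\ell n}+\ell\,T_{n/\ell},
\end{equation}
where the last term is omitted unless $\ell\mid n$. For $x=(I,c)$ and $y=(J,d)$, the description of the stabilizers gives the matrix entry
\begin{equation} \label{eq:entries}
    (T_nD_e)(x,y)=\tfrac12\,\#\{\alpha\in L(I,J)\mid Q(\alpha)=n,\ \rho(\alpha)\,d=c\,e\}.
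\end{equation}
The bijection $\alpha\mapsto n\alpha^{-1}$ shows that $T_n$ is symmetric.

\begin{claim} \label{claim:eigenspaces}
    Every common eigenspace of the $T_n$ has dimension at most $2$, and $W$ acts on it with distinct eigenvalues.
\end{claim}
\begin{proof}
    The space $\CC^\cX$ consists of the automorphic forms on $B^\times$ with trivial central character that are invariant under $(B\otimes\RR)^\times$, under $\cO_\ell^\times$ for all $\ell\neq N$, and under $1+\fP\cO_N$. By the Jacquet--Langlands correspondence \cite{JL} and strong multiplicity one, an eigenspace lies in a single automorphic representation $\pi$.

    Since $1+\fP\cO_N$ is normal in $B_N^\times$, the eigenspace is isomorphic to $\pi_N$. This is an irreducible representation of $B_N^\times/\QQ_N^\times(1+\fP\cO_N)$, which is a dihedral group whose rotations act by the $D_e$, and in which $W$ is a reflection.
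\end{proof}

Thus the $T_n$ and $W$ have a real orthonormal eigenbasis, unique up to signs. Two of its members are proportional to the constant function and to the Legendre symbol of $\nrd(I)\Nm(c)$ modulo $N$. On these, $T_\ell$ acts by $\pm(\ell+1)$.

\begin{definition}
    Let $\cB$ be the set of the other $h-2$ basis vectors. For $\psi\in\cB$, write $T_n\psi=a_\psi(n)\psi$.
\end{definition}

\subsection{Encoding}

\begin{claim} \label{claim:encoding}
    The elements of $\cX$ have canonical representatives, computable in polynomial time. The uniform superposition of these representatives can be prepared in polynomial time. The same holds for the class set $\Cls(\cO)$.
\end{claim}

For $\Cls(\cO)$, a version of this is in \cite{KSS}. We include an argument that covers both sets. Here and below, we use the fact that Minkowski reduction and the computation of successive minima take polynomial time in fixed dimension \cite{Helfrich}.

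\begin{proof}
    The integral ideals in the class of $I$ are the $\alpha I$ with $\alpha\in L(\cO,I)$, and $\nrd(\alpha I)=Q(\alpha)$. This lattice has at most $24$ minimal vectors, and its minimum is at most $\sqrt{N}$ by Hermite's bound. We represent the class of $(I,c)$ by the lexicographically least pair $(\alpha I,\rho(\alpha)c)$ with $\alpha$ minimal, writing ideals in Hermite normal form. By minimality, $\alpha I$ is primitive, meaning that it is not divisible by an integer greater than $1$.

    For $n\leq\sqrt N$, an isomorphism $\cO/n\cO\cong\mathrm{M}_2(\ZZ/n)$ identifies the primitive ideals of norm $n$ with $\mathbb{P}^1(\ZZ/n)$. We factor $n$ by Shor's algorithm \cite{Shor}, and find such an isomorphism modulo each prime power by a polynomial-time Las Vegas algorithm \cite{Voight}. We fix the random tape of the latter in advance. By a union bound, a tape of polynomial length works for all $n\leq\sqrt{N}$ at once, with overwhelming probability.

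    This labels the primitive ideals of norm $n$ by integers $k<n(1+\log n)$, and the labeling is computable in both directions. The triples $(n,k,c)$ lie in a box with $O(N^2\log N)$ elements, of which exactly $h$ label canonical representatives. We take the uniform superposition over the box and measure whether the triple is canonical, which succeeds with probability $\gg1/\log N$. Finally, we reversibly replace the label by the pair. For $\Cls(\cO)$, we omit $c$.
\end{proof}

In particular, $T_\ell$ is a sparse matrix with computable entries when $\ell$ has polynomial size. One can therefore run the scheme of \cite{KSS} on the span of $\cB$, using the commuting unitary operators
\begin{equation} \label{eq:unitaries}
    W,\qquad \exp\big(iT_{\ell_1}/\sqrt{\ell_1}\big),\ \dots,\ \exp\big(iT_{\ell_t}/\sqrt{\ell_t}\big)
\end{equation}
for primes $\ell_1,\dots,\ell_t$ of polynomial size.

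\section{Four Copies of an Eigenvector} \label{sect:four}

\subsection{Introduction}

The state we are going to prepare is a uniform superposition over an explicit subset of $\cX^4$. Set
\[
    M=N/(\log N)^6,
\]
and let $\cP$ be the set of primes in the interval $(M/4,M]$. By Chebyshev's bounds, $P=|\cP|\asymp M/\log N$.

\begin{construction}
    For a set of integers $\cN\subseteq[1,M]$, define a function on $\cX^4$ by
    \[
        A_\cN(x,y,x',y')=\sum_{n\in\cN}\sum_{e\in C}(T_nD_e)(x,y)\cdot(T_nD_e)(x',y').
    \]
    Write $A=A_\cP$, and write $A^+$ for the function attached to all integers in $[1,M]$. These take integer values, and $0\leq A\leq A^+$. Let
    \[
        \cS=\{\xi\in\cX^4\mid A(\xi)=A^+(\xi)=1\}.
    \]
\end{construction}

\subsubsection{Statement of the Main Result}

\begin{theorem} \label{thm:four}
    The state $\Psi=\one_\cS/\sqrt{|\cS|}\in(\CC^\cX)^{\otimes4}$ can be prepared in polynomial time, and it satisfies
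    \[
        \sum_{\psi\in\cB}\left<\psi^{\otimes4},\Psi\right>^2\gg(\log N)^{-7}.
    \]
\end{theorem}

Discarding one register, we see that the triple eigenstate problem is not hard in level $N^2$.

In order for verification to work, the scheme of \cite{KSS} assumes that the eigenbasis is \emph{$\varepsilon$-separated}. This means that the lists of eigenvalues of distinct basis vectors are at distance at least $\varepsilon$. Theorem~\ref{thm:four} does not need this assumption. When it holds, the success probability can be amplified.

\begin{corollary}
    Suppose that $\cB$ is $\varepsilon$-separated for the operators \eqref{eq:unitaries}, with $1/\varepsilon$ polynomial. Then one can produce $\psi^{\otimes4}$, for some $\psi\in\cB$, in polynomial time and with overwhelming probability. In other words, one can produce two valid notes with the same serial number.
\end{corollary}
\begin{proof}
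    Prepare $\Psi$, and project each register onto the span of $\cB$. This is possible because the two omitted vectors can be prepared, by Claim~\ref{claim:encoding}. Use phase estimation to measure the list of eigenvalues of each register, with error less than $\varepsilon/4$. By separation, each register collapses to an element of $\cB$, and the four elements coincide exactly when the four estimates are pairwise closer than $\varepsilon/2$. By Theorem~\ref{thm:four}, this happens with probability $\gg(\log N)^{-7}$. We repeat until it does.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:four}}

We will deduce the theorem from three claims, whose proofs are deferred to the next subsection. Let $\Pi$ be the orthogonal projection onto the span of the orthonormal vectors $\psi^{\otimes4}$, for $\psi\in\cB$.

\begin{claim} \label{claim:membership}
    Membership in $\cS$ can be decided in polynomial time.
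\end{claim}

\begin{claim} \label{claim:signal}
    We have $\|\Pi A\|^2\gg N^4P^2M^2$.
\end{claim}

\begin{claim} \label{claim:collisions}
    The sum $\Delta=\sum_{\xi\in\cX^4}A(\xi)\left(A^+(\xi)-1\right)$ satisfies
    \[
        \Delta\ll N^3PM^4(\log N)^4.
    \]
\end{claim}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
    The function $A-\one_\cS$ vanishes where $A^+\leq1$. Elsewhere it is equal to $A$, and there we have $A\leq A(A^+-1)$ and $A^2\leq2A(A^+-1)$. Therefore,
    \[
        0\leq\sum_\xi A(\xi)-|\cS|\leq\Delta,\qquad\qquad\|A-\one_\cS\|^2\leq2\Delta.
    \]

    The entries of $T_\ell D_e$ sum to $h(\ell+1)$, so that
    \begin{equation} \label{eq:first_moment}
        \sum_\xi A(\xi)=(N+1)\sum_{\ell\in\cP}h^2(\ell+1)^2\asymp N^5PM^2.
    \end{equation}
    By Claim~\ref{claim:collisions}, $\Delta$ is smaller than this by a factor $\gg(\log N)^8$. Hence
    \[
        |\cS|\asymp N^5PM^2\asymp h^4(\log N)^{-19}.
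    \]
    We can thus prepare $\Psi$ by taking the uniform superposition over $\cX^4$ (Claim~\ref{claim:encoding}) and measuring membership in $\cS$ (Claim~\ref{claim:membership}). Polynomially many attempts suffice.

    Next, Claims~\ref{claim:signal} and~\ref{claim:collisions} give
    \[
        \frac{\|A-\one_\cS\|^2}{\|\Pi A\|^2}\ll\frac{M^2(\log N)^4}{NP}\ll\frac{1}{\log N}.
    \]
    So $\|\Pi\one_\cS\|\geq\frac12\|\Pi A\|$ for large $N$, and
    \[
        \|\Pi\Psi\|^2=\frac{\|\Pi\one_\cS\|^2}{|\cS|}\gg\frac{N^4P^2M^2}{N^5PM^2}=\frac{P}{N}\gg(\log N)^{-7}. \qedhere
    \]
\end{proof}

\subsection{Proofs of the Claims}

We start with the step in which the quadratic condition is made linear.

\begin{proof}[Proof of Claim~\ref{claim:membership}]
    Let $\xi=(x,y,x',y')$, with $x=(I,c)$ and $y=(J,d)$. Lift $c$ and $d$ to $\FF_{N^2}^\times$, and define an additive map on $L=L(I,J)$ by
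    \[
        \mu\colon L\to\FF_{N^2},\qquad\mu(\alpha)=(\alpha\bmod\fP)\cdot d/c.
    \]
    It satisfies
    \[
        Q(\alpha)\equiv u\cdot\Nm(\mu(\alpha))\pmod N,\qquad\text{where}\quad u=\frac{\nrd(J)\Nm(c)}{\nrd(I)\Nm(d)}\in\FF_N^\times.
    \]
    Define $L',Q',\mu',u'$ in the same way from $(x',y')$.

    The condition $\rho(\alpha)d=ce$ in \eqref{eq:entries} says that the class of $\mu(\alpha)$ in $C$ is $e$. Therefore, $4A_\cN(\xi)$ is the number of pairs $(\alpha,\alpha')\in L\oplus L'$ such that
    \[
        Q(\alpha)=Q'(\alpha')\in\cN,\qquad\mu'(\alpha')=s\cdot\mu(\alpha)\ \text{ for some }s\in\FF_N^\times.
    \]
    Taking norms, we find that $s^2=u/u'$. If $u/u'$ is not a square, then $A(\xi)=0$ and $\xi\notin\cS$. Otherwise, fix a square root $s$, and consider the lattice of rank $8$
    \[
        \Lambda=\{(\alpha,\alpha')\in L\oplus L'\mid\mu'(\alpha')=s\cdot\mu(\alpha)\}.
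    \]
    The map $\alpha'\mapsto-\alpha'$ exchanges the two square roots, so exactly half of our pairs lie in $\Lambda$.

    Every vector of $\Lambda$ satisfies $Q(\alpha)\equiv Q'(\alpha')\pmod N$. Equip $\Lambda$ with the positive definite form $q=(Q+Q')/2$. If $q(\alpha,\alpha')\leq M$, then both norms lie in $[0,2M]$, and since $2M<N$, they are automatically equal. We conclude that
    \[
        A_\cN(\xi)=\tfrac12\,\#\{v\in\Lambda\mid q(v)\in\cN\}.
    \]

    If $q(v)\in\cP$, then $q(2v)>M$. Hence $\xi\in\cS$ if and only if the first successive minimum of $q$ belongs to $\cP$ and the second exceeds $M$. The square root $s$ (given a fixed non-residue), the lattice $\Lambda$ and its minima can all be computed in polynomial time, and so can the test for membership in $\cP$.
\end{proof}

\begin{remark}
    For the maximal order, the condition $\mu'(\alpha')\in\FF_N^\times\cdot\mu(\alpha)$ is absent. The pairs of equal norm are then spread over $N+1$ lattices like $\Lambda$, one for each $s\in\FF_{N^2}$ of norm $u/u'$. This is why the algorithm does not apply in level $N$.
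\end{remark}

\begin{proof}[Proof of Claim~\ref{claim:signal}]
    For $\psi\in\cB$, the definition of $A$ gives
    \[
        \left<\psi^{\otimes4},A\right>=\sum_{\ell\in\cP}a_\psi(\ell)^2\cdot\sum_{e\in C}\left<\psi,D_e\psi\right>^2.
    \]
    Decompose $\psi=\sum_\chi\psi_\chi$ according to the characters of $C$. By Claim~\ref{claim:eigenspaces}, at most two components are non-zero. Parseval's identity on $C$ then gives
    \[
        \sum_{e\in C}\left<\psi,D_e\psi\right>^2=(N+1)\sum_\chi\|\psi_\chi\|^4\geq\frac{N+1}{2}.
    \]

    The matrix $T_\ell$ is symmetric with integer entries, so $\Tr(T_\ell^2)$ is at least the sum of its entries. After removing the two omitted eigenvectors, we get
    \[
        \sum_{\psi\in\cB}a_\psi(\ell)^2\geq h(\ell+1)-2(\ell+1)^2\gg hM
    \]
    for $\ell\in\cP$. Thus $\sum_{\psi\in\cB}\left<\psi^{\otimes4},A\right>\gg NPhM$. By Cauchy--Schwarz,
    \[
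        \|\Pi A\|^2\gg\frac{(NPhM)^2}{h}\asymp N^4P^2M^2. \qedhere
    \]
\end{proof}

\begin{recollection} \label{recollection:eichler}
    Let $t,k$ be integers with $t^2<4k$. Eichler's theory of optimal embeddings (see the proof of Proposition~1.9 of \cite{Gross}) gives
    \[
        \sum_{[I]\in\Cls(\cO)}\frac{\#\{\alpha\in\cO_I\mid\trd(\alpha)=t,\ \nrd(\alpha)=k\}}{|\cO_I^\times|}\leq H(4k-t^2),
    \]
    where $H$ is the Hurwitz class number. The class number formula implies that $H(D)\ll\sqrt{D}\,(\log D)^2$.
\end{recollection}

\begin{proof}[Proof of Claim~\ref{claim:collisions}]
    Expanding both factors, and using that $T_n$ is symmetric and $D_e$ is orthogonal, we obtain
    \begin{equation} \label{eq:second_moment}
        \sum_\xi A(\xi)A^+(\xi)=(N+1)\sum_{\ell\in\cP}\sum_{n\leq M}\sum_{e\in C}\Tr(T_\ell T_nD_e)^2.
    \end{equation}

    Let $k\leq M^2$ be prime to $N$. There are $2(N+1)/|\cO_I^\times|$ elements of $\cX$ above the class of $I$, so \eqref{eq:entries} gives
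    \[
        \Tr(T_kD_e)=(N+1)\sum_{[I]}\frac{\#\{\alpha\in\cO_I\mid\nrd(\alpha)=k,\ \rho(\alpha)=e\}}{|\cO_I^\times|}.
    \]
    The elements $\alpha\in\ZZ$ contribute $h$ if $k$ is a square and $e=1$, and nothing otherwise. Denote the contribution of the other elements by $E(k,e)\geq0$.

    The trace $t$ of such an element satisfies $|t|<2\sqrt k<N/2$. Moreover, the residue of $t^2/k$ modulo $N$ depends only on $e=\rho(\alpha)$. So for a given $e$, at most two values of $t$ occur. Recollection~\ref{recollection:eichler} now shows that
    \[
        \max_eE(k,e)\ll N\sqrt k\,(\log N)^2,\qquad\sum_eE(k,e)\ll Nk\,(\log N)^2,
    \]
    and therefore
    \begin{equation} \label{eq:E_square}
        \sum_eE(k,e)^2\ll N^2k^{3/2}(\log N)^4.
    \end{equation}
    Note also that $E(m^2,1)=0$, because the conditions $t\equiv\pm2m\pmod N$ and $|t|<2m<N/2$ are incompatible.

    Now let $\ell\in\cP$ and $n\leq M$. Since $n<4\ell$, the numbers $\ell n$ and $n/\ell$ are squares only for $n=\ell$. By \eqref{eq:hecke_relation},
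    \[
        \Tr(T_\ell T_nD_e)=\begin{cases}(\ell+1)h & \text{if $(n,e)=(\ell,1)$,} \\ E(\ell n,e)+\ell\cdot E(n/\ell,e) & \text{otherwise,}\end{cases}
    \]
    with $E(n/\ell,e)=0$ unless $\ell\mid n$. The terms of the first kind contribute exactly \eqref{eq:first_moment} to \eqref{eq:second_moment}. Hence $\Delta$ is the contribution of the terms of the second kind. We apply \eqref{eq:E_square} with $k=\ell n\leq M^2$ and with $k=n/\ell\leq3$, and obtain
    \[
        \Delta\ll N\cdot P\cdot M\cdot N^2(M^3+M^2)(\log N)^4\ll N^3PM^4(\log N)^4. \qedhere
    \]
\end{proof}

\part{Level \texorpdfstring{$N$}{N}} \label{part:prime}

\section{The Theta Kernel as a Quantum State}

\subsection{Introduction}

We now turn to the maximal order itself. Let $I_i$ be representatives of $\Cls(\cO)$, and put $w_i=|\cO_{I_i}^\times|/2\leq3$. For $z=x+\sqrt{-1}\,y$ in the upper half-plane $\cH$, let
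\[
    \theta_{ij}(z)=\sum_{\alpha\in L(I_i,I_j)}\exp\big(2\pi\sqrt{-1}\,Q(\alpha)z\big).
\]

\begin{recollection} \label{recollection:kernel}
    By Eichler's theorem (see Section~5 of \cite{Gross}), we have
    \[
        \frac{\theta_{ij}(z)-\theta_0(z)}{2\sqrt{w_iw_j}}=\sum_fe_f(i)\,e_f(j)\,f(z),\qquad\theta_0(z)=\frac{NE_2(Nz)-E_2(z)}{N-1}.
    \]
    Here $E_2=1-24\sum_n\sigma(n)q^n$, and $f=\sum_na_f(n)q^n$ runs over the normalized newforms in $S_2(\Gamma_0(N))$. The $e_f\in\RR^{\Cls(\cO)}$ are the orthonormal cuspidal eigenvectors of the symmetrized Brandt matrices. We also have $|a_f(n)|\leq d(n)\sqrt n$, with $d(n)$ the number of divisors.
\end{recollection}

The states $e_f\otimes e_f$ are the notes of \cite{KSS}. We encode the form $f$ by its values on the rectangle
\[
    R=\{0\leq x<1,\ \ 1/N<y\leq2/N\}.
\]
We give $R$ the Lebesgue measure of total mass $1$, and write $\widehat f=f/\|f\|_{L^2(R)}$. A quantum register indexed by the cells of a regular grid on $R$ is identified with the corresponding space of step functions in $L^2(R)$.

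\subsubsection{Statement of the Main Result}

\begin{theorem} \label{thm:three}
    One can prepare, in polynomial time, a state
    \[
        \Psi\in\CC^{\Cls(\cO)}\otimes\CC^{\Cls(\cO)}\otimes L^2(R)
    \]
    such that
    \[
        \sum_f\big|\big<e_f\otimes e_f\otimes\widehat f,\ \Psi\big>\big|^2\gg(\log N)^{-3}.
    \]
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:three}}

Let $S_{ij}$ be a Gram matrix of the bilinear form on $L(I_i,I_j)$, so that $\det S_{ij}=N^2$. Then
\[
    \theta_{ij}(z)=\vartheta(zS_{ij}),\qquad\text{where}\quad\vartheta(Z)=\sum_{v\in\ZZ^4}\exp\big(\pi\sqrt{-1}\,v^TZv\big)
\]
is Riemann's theta constant on the Siegel half-space $\cH_4$. We need two statements, which we prove in the next two subsections.

\begin{claim} \label{claim:evaluate}
    Given $Z\in\cH_4$ with entries in $\QQ(\sqrt{-1})$, one can compute $\vartheta(Z)$ to within $2^{-k}$, in time polynomial in $k$ and in the bit length of $Z$.
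\end{claim}

\begin{proposition} \label{prop:equidistribution}
    Choose $i$ and $j$ independently with probabilities proportional to $1/w_i$ and $1/w_j$, and choose $z\in\Gamma_0(N)\backslash\cH$ according to hyperbolic area. As $N\to\infty$, the distribution of $zS_{ij}$ in $\cA_4=\Sp_8(\ZZ)\backslash\cH_4$ converges weakly to the invariant probability measure.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
    Let $\EE$ denote the expectation when $i,j$ are chosen as above and $z$ is uniform in $R$. The rectangle $R$ injects into $\Gamma_0(N)\backslash\cH$, which has area $\pi(N+1)/3$. On $R$, the uniform probability measure is at most $5$ times the normalized hyperbolic measure. Put
    \[
        F=N^{-1/2}\,\theta_{ij}(z),\qquad F_0=N^{-1/2}\,\theta_0(z).
    \]
    We begin with three estimates.

    First, consider the minimum $m(Z)$ of $\det(\im Z)^{1/4}|\vartheta_{a,b}(Z)|$ over all even theta characteristics $(a,b)$. This is a continuous function on $\cA_4$. It vanishes only on a null set, because no even theta constant is identically zero. Since $\det(yS_{ij})^{1/4}=y\sqrt N\leq2/\sqrt N$ on $R$, we have $|F|\geq m(zS_{ij})/2$. By Proposition~\ref{prop:equidistribution}, there is a fixed $\delta>0$ such that $|F|\geq\delta$ with probability at least $1/2$ for all large $N$. In particular,
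    \begin{equation} \label{eq:spread}
        \EE\min(1,|F|^2)\gg1.
    \end{equation}

    Second, Parseval's identity in the variable $x$ gives
    \[
        \EE|F_0|^2\ll N^{-1}+N^{-3}\sum_n\sigma(n)^2e^{-4\pi n/N}\ll1.
    \]
    On the other hand, on $R$ we have $|F_0|\ll N^{-1/2}\left(1+|yE_2(z)-3/\pi|\right)$, and the function $|yE_2(z)-3/\pi|$ is $\SL_2(\ZZ)$-invariant and independent of $N$. So $F_0$ tends to $0$ in probability. Being bounded in $L^2$, it satisfies
    \begin{equation} \label{eq:eisenstein}
        \EE|F_0|\to0.
    \end{equation}

    Third, there are $O(N)$ newforms, so Recollection~\ref{recollection:kernel} gives
    \begin{equation} \label{eq:cuspidal}
        \EE|F-F_0|^2\ll N^{-3}\sum_f\sum_nd(n)^2\,n\,e^{-4\pi n/N}\ll(\log N)^3.
    \end{equation}

    Now let $\kappa(u)=u/\max(1,|u|)$, and define
    \[
        \Phi(i,j,z)=\kappa(F)/\sqrt{w_iw_j}.
    \]
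    By \eqref{eq:spread} and \eqref{eq:eisenstein},
    \[
        \Big|\EE\big[\kappa(F)\cdot\overline{(F-F_0)}\big]\Big|\geq\EE\min(|F|,|F|^2)-\EE|F_0|\gg1.
    \]
    The vector $K=\sum_fe_f\otimes e_f\otimes f$ is proportional to $(F-F_0)/\sqrt{w_iw_j}$, and lies in the span of the orthonormal vectors $e_f\otimes e_f\otimes\widehat f$. Using \eqref{eq:cuspidal} and $|\kappa|\leq1$, we get
    \[
        \sum_f\frac{\big|\big<e_f\otimes e_f\otimes\widehat f,\Phi\big>\big|^2}{\|\Phi\|^2}\geq\frac{\left|\left<K,\Phi\right>\right|^2}{\|K\|^2\,\|\Phi\|^2}\gg(\log N)^{-3}.
    \]

    It remains to prepare $\Psi=\Phi/\|\Phi\|$, which we do by the method of \cite{Grover}. The $n$-th Fourier coefficient of $\theta_{ij}$ is at most $6\sigma(n)$ for $n\geq1$, so $\Phi$ is Lipschitz in $z$ with constant $N^{O(1)}$. We may therefore replace $\Phi$ by a step function on a grid indexed by polynomially many qubits. Start from the uniform superposition over $i$, $j$ (Claim~\ref{claim:encoding}) and the cells. Compute $\Phi$ using Claim~\ref{claim:evaluate}, rotate an auxiliary qubit so that its amplitude at $0$ is $\Phi$, uncompute $\Phi$, and measure that qubit. By \eqref{eq:spread}, the outcome is $0$ with probability $\gg1$, and in that case we are left with $\Psi$.
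\end{proof}

\subsection{Evaluating Theta Constants}

The algorithm is Siegel's reduction, as used in \cite{DHBHS} and \cite{EK}. Since we lack a reference for its bit complexity, let us give the short analysis in our case.

\begin{proof}[Proof of Claim~\ref{claim:evaluate}]
    Write $Y=\im Z$, and repeat the following steps.
    \begin{enumerate}
        \item Change basis by $\GL_4(\ZZ)$ so that $Y$ is Minkowski reduced.
        \item Add an integral symmetric matrix so that the entries of $\re Z$ have absolute value at most $1/2$.
        \item If $Y_{11}>1/2$, stop. Otherwise, apply Poisson summation in the first coordinate.
    \end{enumerate}
    Each step replaces $Z$ by its image under an element of $\Sp_8(\ZZ)$. It expresses a theta constant with characteristic at the old point as an explicit multiple of one at the new point. The multiplier is an eighth root of unity, times $(Z_{11}/\sqrt{-1})^{-1/2}$ in the third step. The first two steps preserve $\det Y$, and the third multiplies it by $|Z_{11}|^{-2}\geq2$.

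    Let $Z_0$ be the input, and let $r\in\ZZ_{>0}$ be a common denominator of its entries. At any stage, we have $Z=(\sigma_1Z_0+\sigma_2)(\sigma_3Z_0+\sigma_4)^{-1}$ with integral matrices $\sigma_1,\dots,\sigma_4$. The number $\eta=\det\big(r(\sigma_3Z_0+\sigma_4)\big)$ is a non-zero Gaussian integer, and
    \[
        \det Y=r^8\det(\im Z_0)/|\eta|^2.
    \]
    As $|\eta|\geq1$, Poisson summation is applied at most $8\log_2r$ times, and the total multiplier has absolute value at most $r^2$.

    As $\det Y$ never decreases, we also have $|\eta|\leq r^4$. The matrix $\eta Z$ has Gaussian integer entries, so all denominators are at most $r^8$. For a reduced $Y$, the product of the diagonal entries is $O(\det Y)$, and this bounds the numerators as well. Thus all matrices have polynomial bit length.

    When we stop, $Y$ is reduced with $Y_{11}>1/2$, so its least eigenvalue is $\gg1$. Polynomially many terms of the theta series then give the required precision.
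\end{proof}

\subsection{Equidistribution}

Deriving the value distribution of theta sums from equidistribution on a homogeneous space is a well-established method; see \cite{GMO} and the references there. In our case, the relevant orbit is adelic.

\begin{recollection} \label{recollection:emmv}
    We use Theorem~1.5 of \cite{EMMV}, for the group $\Sp_8$ over $\QQ$. Let $\mathbf{H}$ be a simply connected semisimple $\QQ$-group, and let $\iota\colon\mathbf{H}\to\Sp_8$ be a $\QQ$-homomorphism with finite kernel, whose image is a maximal connected subgroup over $\overline\QQ$. For $g\in\Sp_8(\Ad)$, consider the orbit
    \[
        \mathcal{Y}=\iota\big(\mathbf{H}(\QQ)\backslash\mathbf{H}(\Ad)\big)\,g\subseteq\Sp_8(\QQ)\backslash\Sp_8(\Ad).
    \]
    Let $\nu$ be the Haar measure on $g^{-1}\iota(\mathbf{H}(\Ad))g$ that induces the probability measure of $\mathcal{Y}$. Put $\operatorname{vol}(\mathcal{Y})=\nu\big(\Omega\times\Sp_8(\widehat\ZZ)\big)^{-1}$, where $\Omega\subseteq\Sp_8(\RR)$ is a fixed bounded open neighborhood of the identity. Then for a fixed smooth compactly supported function, its average over $\mathcal{Y}$ differs from its average over the whole space by $O(\operatorname{vol}(\mathcal{Y})^{-\kappa_0})$. Here $\kappa_0>0$, and the bound is uniform in $(\mathbf{H},\iota,g)$.
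\end{recollection}

\begin{proof}[Proof of Proposition~\ref{prop:equidistribution}]
    Equip $B\oplus B$ with the symplectic form
    \[
        \left<(\alpha,\beta),(\alpha',\beta')\right>=\trd(\alpha\overline{\beta'})-\trd(\beta\overline{\alpha'}).
    \]
    The lattice $\Lambda_0=\cO\oplus\fP^{-1}$ is self-dual, and a symplectic basis of it identifies the symplectic group of $B\oplus B$ with $\Sp_8$. Let $B^1$ be the group of elements of norm $1$. The group $\mathbf{H}=B^1\times B^1\times\SL_2$ acts on row vectors by
    \[
        \iota(b_1,b_2,\gamma)\cdot(\alpha,\beta)=(b_1\alpha b_2^{-1},\,b_1\beta b_2^{-1})\,\gamma^{-1}.
    \]
    Over $\overline\QQ$, this is the tensor product of the three standard representations of $\SL_2^3$. The quotient of $\mathfrak{sp}_8$ by the Lie algebra of $\mathbf{H}$ is the tensor product of the three adjoint representations. As this is irreducible, the image of $\iota$ is a maximal connected subgroup.

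    An orthonormal basis of $B\otimes\RR$ gives an element $g\in\Sp_8(\RR)$ such that $H_\infty=g^{-1}\iota(\mathbf{H}(\RR))g$ is the standard subgroup $\SO(4)\otimes\SL_2(\RR)$. In particular, $H_\infty$ does not depend on $N$.

    Let us identify the image of $\mathcal{Y}$ in $\cA_4$. The stabilizer of $\Lambda_0$ in $\SL_2(\QQ)$ is $\Gamma_0(N)$, and $B^1(\QQ)\backslash B^1(\Ad_f)/\widehat{\cO}^1=\Cls(\cO)$. By strong approximation for $\SL_2$, the map from $\mathbf{H}(\QQ)\backslash\mathbf{H}(\Ad)$ to $\cA_4$ therefore factors through the triples $(i,j,z)$, and the Haar measure induces the distribution in the statement. Such a triple is sent to the complex torus $(L\otimes\CC)/(zL+L^\sharp)$, where $L=L(I_i,I_j)$ and $L^\sharp$ is its dual lattice. Its period matrix is $zS_{ij}$.

    By Recollection~\ref{recollection:emmv}, it now suffices to show that $\operatorname{vol}(\mathcal{Y})\to\infty$. Put $U=\iota(\mathbf{H}(\Ad_f))\cap\Sp_8(\widehat\ZZ)$, and write $\nu=\nu_\infty\times\nu_f$, with $\nu_\infty$ a fixed Haar measure on $H_\infty$. Then $\operatorname{vol}(\mathcal{Y})\asymp\nu_f(U)^{-1}$. Let $\Xi$ be the group of elements of $\Sp_8(\ZZ)$ lying in $\iota(\mathbf{H}(\Ad))$, viewed as a lattice in $H_\infty$. The orbit of the base point under $H_\infty\times U$ has measure $\nu_\infty(\Xi\backslash H_\infty)\cdot\nu_f(U)\leq1$. Hence
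    \[
        \operatorname{vol}(\mathcal{Y})\gg\nu_\infty(\Xi\backslash H_\infty).
    \]
    The kernel of $\Xi\to\mathrm{PSL}_2(\RR)$ is a finite subgroup of $\Sp_8(\ZZ)$, and so has bounded order. It is thus enough to show that the image $\overline\Xi$, which is a discrete group containing $z\mapsto z+1$, has large co-area.

    An element of $\Xi$ acts by
    \[
        (\alpha,\beta)\mapsto(\tau\alpha,\tau\beta)\begin{pmatrix}a & b \\ c & d\end{pmatrix},\qquad\tau\in\SO(4),\quad ad-bc=1,
    \]
    and preserves $\Lambda_0$. In particular, $c\cdot\tau(\fP^{-1})\subseteq\cO$. Since $[\fP^{-1}:\cO]=N^2$, comparing co-volumes shows that either $c=0$ or $c^2\geq N$. If $c=0$, then discreteness forces $a=d=\pm1$. In that case $\tau(\cO)=\cO$ and $b\,\cO\subseteq\fP^{-1}$, so that $b\in\ZZ$.

    It follows that the region $\{0\leq x<1,\ y>N^{-1/2}\}$ injects into $\overline\Xi\backslash\cH$. Its area is $\sqrt N$, which completes the proof.
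\end{proof}

\end{document}
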